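\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newcommand{\E}{\mathbb{E}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\err}{\mathrm{err}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Id}{\mathbf{I}}
\newcommand{\Ms}{\mathcal{M}^*}
\newcommand{\Mp}{\mathcal{M}_\varphi}
\newcommand{\Sc}{S_{\mathrm{cov}}}
\newcommand{\Sb}{S_{\mathrm{bal}}}
\newcommand{\hw}{\hat w}
\newcommand{\hU}{\hat U}
\newcommand{\hP}{\hat P}

\title{Calibrating Peer Review without a Prior:\\ The Largest Noise Family and the Optimal Error Exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lu and Kong showed that two papers with differently biased reviews can be ranked without a prior if every reviewer also predicts a colleague's rating. We determine how far this idea can go. An invertible noise can be tolerated exactly when it acts on expected ratings by an increasing affine map. With $k$ rating levels this family has dimension $k^2-2k+2$, while the earlier guarantee covers a family of dimension $k$. On the larger family we give a score with a stronger finite-sample error bound, and we prove that its exponent is optimal: no score improves it on one instance without falling below it on another. For binary ratings, the lack of a prior costs nothing in the exponent. For three or more levels it has an unavoidable cost, even in the original noise family. Finally, we remove the assumption that all reviewers of a paper share the same noise.
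\end{abstract}

\section{Introduction}

Honest reviewers still produce biased ratings~\cite{rennie}, and the bias varies from paper to paper. Lu and Kong~\cite{lk} proposed a one-shot remedy. Each reviewer submits a rating and a prediction of another reviewer's rating, and the predictions are used to calibrate the ratings. Their noise family $\Ms$ consists of the noises that, with probability $\lambda$, replace the clean rating by a draw from a bias distribution $b$. Suppose that paper $B$ is better than paper $A$ by a gap $g$, and that the rating scale has length $R$. Their main theorem~\cite[Theorem 3]{lk} bounds the probability of a wrong ranking by
\begin{equation}\label{eq:lk}
\sum_{s}(1-\hw^A_s)^{n_A}+\sum_{s}(1-\hw^B_s)^{n_B}+e^{-H},\qquad
H=\frac{2g^2}{R^2\left(\frac1{n_Aa_A^2}+\frac1{n_Ba_B^2}\right)}.
\end{equation}
Here $n_A,n_B$ are the numbers of reviewers, $a_A=1-\lambda_A$, $a_B=1-\lambda_B$, and $\hw_s$ is the probability that a reviewer reports $s$. Three scenarios show what this guarantee leaves out.

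\begin{example}[Avoiding the borderline]\label{eg:border}
The ratings are $-1,0,1$. With probability $3/4$, a reviewer of $A$ replaces a $0$ by a fair choice between $-1$ and $1$. No expected rating changes, but this noise is outside $\Ms$ and it doubles the limiting score of~\cite{lk}. If $A$ is $0.1$ above the prior mean, it eventually beats a noise-free paper that is $0.19$ above the prior mean.
\end{example}

\begin{example}[A rare rating]\label{eg:rare}
On the same scale, let $\hw^A=(0.7,0.29,0.01)$ and $\hw^B=(0.01,0.29,0.7)$, with no noise and $n$ reviewers per paper. The papers are far apart, yet \eqref{eq:lk} exceeds $2\cdot0.99^n$.
\end{example}

\begin{example}[A mixed panel]\label{eg:mixed}
Ratings are binary and quality is uniform on $[0,1]$. Paper $B$ has quality $0.75$. Half of its reviewers are experts and the others knowingly toss a coin. The average predicted acceptance rate tends to $11/20$ among those who accept and to $17/36$ among those who reject, so the score of~\cite{lk} tends to about $0.810$. A noise-free paper of quality $0.74$ gets about $0.831$ and wins.
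\end{example}

This leads to the question we study.
\begin{quote}
\emph{Which noises can be calibrated without a prior, and what is the smallest error probability that a calibrated score can guarantee?}
\end{quote}

\paragraph{Our Results} Let $k$ be the number of rating levels.
\begin{enumerate}
\item \emph{The largest noise family} (Theorem~\ref{thm:family}). We identify a family $\Mp\supseteq\Ms$ on which calibration is possible. No invertible noise outside $\Mp$ can be told apart from the clean setting well enough to rank papers.
\item \emph{The optimal exponent} (Theorems~\ref{thm:upper} and~\ref{thm:opt}). On $\Mp$ we give a score whose error bound is at least as good as \eqref{eq:lk} term by term, and whose exponent cannot be improved by any score. In Example~\ref{eg:rare} our bound is below $0.006$ with five reviewers per paper, while \eqref{eq:lk} needs more than five hundred.
\item \emph{Missing ratings} (Theorem~\ref{thm:joint} and Proposition~\ref{prop:unan}). Inside $\Ms$, a rule that reads both panels together can replace the sum of the first two terms of \eqref{eq:lk} by their product plus the probability of unanimity. For generic noise, it needs only two distinct ratings common to both panels. For $k\ge3$, no rule can drop the unanimity terms.
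\item \emph{Heterogeneous reviewers} (Theorem~\ref{thm:het}). If every reviewer has her own noise level and bias, a reweighted score still has exponentially small error.
\end{enumerate}

\paragraph{High-level Ideas} We normalize by the covariance of two reviewers' ratings, where~\cite{lk} uses a determinant. This covariance sees only the effect of the noise on expected ratings, which explains the larger family. A rating that nobody gave leaves a gap in the predictions, but the gap makes the score unbounded in one direction only, and our score resolves it in that direction. For optimality, we use that scores are ordered transitively: a score that is right on every pair of papers with a common prior must also be right across different priors. For heterogeneous panels, the likelihood ratio between the paper's state and the prior is a linear function of the reviewer's prediction. We recover this function from the condition that, under the prior, the average prediction equals the average rating.

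\subsection{Related Work}

\paragraph{Calibration in Peer Review} Reviewer bias is well documented~\cite{tomkins}. Many corrections use several reviews by the same person~\cite{wangshah,tan}. The closest work is~\cite{lk}, to which we owe the model, the problem, and the idea of subtracting a reconstructed prior and dividing by a measure of correlation. We know of no later improvement of \eqref{eq:lk}. The fact that two parallel measurements have covariance equal to the variance of the true score comes from classical test theory~\cite{lord}.

\paragraph{Second-order Information} Eliciting predictions along with signals goes back to Prelec~\cite{prelec04}, and Prelec, Seung and McCoy~\cite{prelec17} recover the prior from them. The prior is also a stationary vector of a belief matrix~\cite{samet,libgober}. Libgober~\cite{libgober} and Chen, Mueller-Frank and Pai~\cite{chen} allow rich belief types, but elicit beliefs about the state and about other agents' beliefs. Our heterogeneous reviewers predict only ratings. The form of our weights resembles that of empirical likelihood~\cite{owen}.

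\paragraph{Error Exponents for Comparisons} For two directly observed populations, the large-deviation rate is due to Glynn and Juneja~\cite{glynn}, and a matching change-of-measure bound to Kaufmann, Capp\'e and Garivier~\cite{kaufmann}. We use these techniques and an inequality of Csisz\'ar~\cite{csiszar}. Our notion of an unimprovable exponent is the one used for A/B testing by Wang, Ariu and Proutiere~\cite{wap}.

\section{Background and Problem Statement}

\subsection{Background: Ratings and Predictions}

\paragraph{Model} We work in the model of~\cite{lk}. The set $\Sigma$ has $k\ge2$ ratings with distinct values $\varphi(s)$, and $R=\max\varphi-\min\varphi$. We treat $\varphi$ and the all-ones vector $\one$ as columns and distributions as rows. The point mass at $s$ is $e_s$, and row $s$ of a matrix $M$ is $M_s$. A vector is \emph{positive} if all its entries are.

A paper has a \emph{state} $w$ in the simplex $\Delta_\Sigma$ and \emph{quality} $w\varphi$. States have a prior $Q$, and we put
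\[
q=\E_Q\,w,\qquad U=\E_Q\,w^\top w,\qquad C=U-q^\top q,\qquad \sigma^2=\varphi^\top C\varphi .
\]
We call $U$ the \emph{moment matrix} of $Q$. Note that $C\one=0$, and that $C$ has rank $k-1$ exactly when $\det U\ne0$.

A \emph{noise} is a stochastic matrix $M$. It gives $\hw=wM$, $\hat q=qM$ and $\hU=M^\top UM$. The \emph{panel} of a paper consists of $n$ independent ratings $X_i\sim\hw$ and the reviewers' Bayesian predictions. A reviewer with rating $s$ predicts $\hP_s=\hU_s/\hat q_s$. We write $\hat v$ for the vector of rating frequencies. A panel is \emph{complete} if every rating occurs in it.

\paragraph{Model Inference} States lie in the support of $Q$, so $\hU_{st}>0$ whenever $s$ and $t$ both occur in a panel. A complete panel therefore determines $\hU$ through the formulas $\hat q_s=(\sum_t\hP_{st}/\hP_{ts})^{-1}$ and $\hU_s=\hat q_s\hP_s$ of~\cite{prelec17}.

\subsection{Problem Statement}

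An \emph{instance} is a tuple $\theta=(Q,w^A,w^B,M^A,M^B)$, where $w^A$ and $w^B$ lie in the support of $Q$ and have different qualities. In particular $\sigma>0$. Unless we say otherwise, $g=w^B\varphi-w^A\varphi>0$. The two panels are independent.

A \emph{score} maps one panel to $[-\infty,\infty]$, possibly at random. Papers are ranked by score, and ties are broken by a fair coin. The problem posed in~\cite{lk} is to design a score. We also consider \emph{joint rules}, which output a ranking from both panels together. Neither has access to $\theta$. We write $\err(\theta;n_A,n_B)$ for the probability that the worse paper is ranked first.

\section{Invariant Standardized Quality}

Recall that $\Ms=\{(1-\lambda)\Id+\lambda\one b:\lambda\in[0,1),\ b\in\Delta_\Sigma\}$.

\begin{definition}[Affine noises]
$\Mp$ is the set of stochastic matrices $M$ with $M\varphi=a\varphi+c\one$ for some $a>0$ and $c\in\mathbb R$. We call $a$ the \emph{retention} of $M$.
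\end{definition}

The family $\Mp$ contains $\Ms$, with $a=1-\lambda$, and the two coincide for $k=2$. It also contains every mean-preserving noise, such as the one in Example~\ref{eg:border}. Its definition puts $k-2$ linear constraints on $k(k-1)$ parameters, so its dimension is $k^2-2k+2$.

\begin{definition}[Standardized quality]
For $v\in\Delta_\Sigma$ and a moment matrix $V$, let
\[
\mu(V)=\one^\top V\varphi,\qquad \tau(V)^2=\varphi^\top V\varphi-\mu(V)^2,\qquad z(v,V)=\frac{v\varphi-\mu(V)}{\tau(V)} .
\]
\end{definition}

\begin{theorem}[The largest noise family]\label{thm:family}\leavevmode
\begin{enumerate}
\item[(a)] If $M\in\Mp$ and $\sigma>0$, then $\tau(\hU)=a\sigma$ and $z(\hw,\hU)=z(w,U)=(w\varphi-q\varphi)/\sigma$.
\item[(b)] Let $M\notin\Mp$ be invertible. There are two instances with full-support priors and positive states, one with noises $(M,M)$ and one with noises $(\Id,\Id)$, on which the errors of any joint rule sum to $1$ for all $n_A,n_B$.
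\end{enumerate}
\end{theorem}

So if a family of invertible noises includes the clean setting and admits vanishing error, it is contained in $\Mp$. All proofs are in Appendix~\ref{app}.

\section{Covariance-based Score}

\begin{definition}[Covariance-based Score]
The score of a panel is
\[
\Sc=\begin{cases}
z(\hat v,\hU)&\text{if the panel is complete,}\\
+\infty&\text{if it is incomplete and every missing rating $u$ has $\varphi(u)<\hat v\varphi$,}\\
-\infty&\text{if it is incomplete and every missing rating $u$ has $\varphi(u)>\hat v\varphi$,}\\
0&\text{otherwise.}
\end{cases}
\]
\end{definition}

For $k=2$ this is the score of~\cite{lk}. For $k\ge3$, both the normalization and the treatment of incomplete panels are different.

\section{Theoretical Guarantee}

\subsection{Error Bound}

For an instance with noises in $\Mp$, define
\begin{align*}
E_0&=\min\big\{n_A\KL(v\|\hw^A)+n_B\KL(v'\|\hw^B):\ z(v,\hU^A)\ge z(v',\hU^B)\big\},\\
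J^A_u&=\min\big\{\KL(v\|\hw^A):\ v_u=0,\ v\varphi\ge\varphi(u)\big\},\\
J^B_u&=\min\big\{\KL(v\|\hw^B):\ v_u=0,\ v\varphi\le\varphi(u)\big\},
\end{align*}
where $v,v'$ range over $\Delta_\Sigma$ and $\min\emptyset=\infty$. The quantity $E_0$ is the exponent of an observer who knows $\hU^A$ and $\hU^B$ in advance and compares $z(\hat v^A,\hU^A)$ with $z(\hat v^B,\hU^B)$.

\begin{theorem}[Error probability]\label{thm:upper}
For every instance with noises in $\Mp$ and all $n_A,n_B$,
\begin{equation}\label{eq:main}
\Pr[\Sc(A)\ge\Sc(B)]\le e^{-E_0}+\sum_ue^{-n_AJ^A_u}+\sum_ue^{-n_BJ^B_u}.
\end{equation}
Moreover $E_0\ge H$, $e^{-J^A_u}\le1-\hw^A_u$ and $e^{-J^B_u}\le1-\hw^B_u$. The term of the highest rating for $A$ and the term of the lowest rating for $B$ are zero. If $k=2$, the right side of \eqref{eq:main} is at most $3e^{-E_0}$.
\end{theorem}

The bound counts ties as errors, so it survives any tie-breaking, for instance by average rating. It does not need $\det U\neq0$ or invertible noise. In Example~\ref{eg:rare} it equals
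\[
(0.29+2\sqrt{0.007})^{2n}+2\cdot0.3^n+2\,(2\sqrt{0.007})^n\le0.21^n+2\cdot0.3^n+2\cdot0.17^n .
\]

\subsection{Optimality}

An instance is \emph{regular} if $Q$ has full support, both states are positive, and both noises are invertible members of $\Mp$. For positive integers $n_A,n_B$, the \emph{exponent} of a score $S$ and the exponent of our bound are
\[
e_S=\liminf_{m\to\infty}-\tfrac1m\log\err_S(\theta;mn_A,mn_B),\qquad
E=\min\big\{E_0,\ \min_un_AJ^A_u,\ \min_un_BJ^B_u\big\}.
\]
Both depend on $(\theta,n_A,n_B)$. On regular instances $0<E<\infty$, and Theorem~\ref{thm:upper} gives $e_{\Sc}\ge E$. A score is \emph{consistent} on a class of instances if $\err_S(\theta;mn_A,mn_B)\to0$ as $m\to\infty$, for every $\theta$ in the class and all $n_A,n_B$.

\begin{theorem}[Optimal exponent]\label{thm:opt}\leavevmode
\begin{enumerate}
\item[(a)] Let $\Id\in\mathcal M\subseteq\Mp$, and let $S$ be consistent on the regular instances with noises in $\mathcal M$. Then $e_S\le E_0$ on all these instances.
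\item[(b)] Let $S$ be consistent on all regular instances, and suppose that $e_S>E$ for some regular instance and some panel sizes. Then for every $\varepsilon>0$ there are a noise-free regular instance and panel sizes for which $e_S\le\varepsilon E$.
\end{enumerate}
\end{theorem}

Thus any gain over our bound on one instance is paid for by an arbitrarily large relative loss on another.

\begin{corollary}\label{cor}
If a score has $e_S\ge E$ on all regular instances and sizes, then it has $e_S=E$ on all of them. In particular $e_{\Sc}=E$. For $k=2$ we have $E=E_0$, so $\Sc$ has the largest exponent among consistent scores on every regular instance at once.
\end{corollary}

\subsection{Joint Rules for the Original Noise Family}

In $\Ms$, the noisy covariance matrices of the two papers are both multiples of $C$. A joint rule can use this to fill in missing predictions. Write $x=\hat q^A$ and $y=\hat q^B$. Call a pair $T$ of distinct ratings \emph{separating} if the three $2\times2$ matrices $C_{TT}$, $x_T^\top x_T$ and $y_T^\top y_T$ are linearly independent.

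\begin{theorem}[Incomplete panels]\label{thm:joint}
Let $k\ge3$. There is a joint rule such that, on every instance with $\det U\ne0$ and noises in $\Ms$, the error is at most $e^{-E_0}$ plus the probability that neither of the following holds:
\begin{enumerate}
\item[(i)] one panel is complete and the other is not unanimous;
\item[(ii)] both ratings of some separating pair occur in both panels.
\end{enumerate}
In particular, its error is at most
\begin{equation}\label{eq:joint}
e^{-E_0}+\Big(\sum_s(1-\hw^A_s)^{n_A}\Big)\Big(\sum_s(1-\hw^B_s)^{n_B}\Big)+\sum_s(\hw^A_s)^{n_A}+\sum_s(\hw^B_s)^{n_B}.
\end{equation}
For each such prior and Lebesgue-almost all $(\lambda_A,b_A,\lambda_B,b_B)$, every pair is separating.
\end{theorem}

Condition (ii) can hold with two reviewers per paper, however large $k$ is. In contrast, the score of~\cite{lk} is undefined whenever $n<k$.

The most attractive improvement of \eqref{eq:lk} would be a vanishing bound that depends only on the gap, the noise levels and the panel sizes. For $k=2$, Theorem~\ref{thm:upper} gives one, namely $3e^{-H}$. For $k\ge3$ none exists.

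\begin{proposition}[Unanimity has a price]\label{prop:unan}
Let $s$ be neither the highest nor the lowest rating. There is $g_0>0$ with the following property. For every sufficiently small $\varepsilon\ge0$, there are two instances with full-support priors, noises in $\Ms$ with $\lambda\le2/3$, gaps $|g|\ge g_0$, and $\hw^A_s=1-\varepsilon$, on which the errors of any joint rule sum to at least $(1-\varepsilon)^{n_A}$.
\end{proposition}

The case $\varepsilon=0$ shows that the convergence of the error to zero in~\cite[Theorem 3]{lk} needs a condition such as positivity of the noisy states, whatever rule is used.

\section{Heterogeneous Reviewers}

Lu and Kong name a mix of lenient and strict reviewers as an obstacle to one-shot calibration. We treat the Bayesian version of this problem. Reviewer $i$ has a private \emph{type} $(\lambda_i,b_i)\in[0,1]\times\Delta_\Sigma$. Types are drawn independently of each other and of the state, from an arbitrary distribution that may depend on the paper. Her rating $X_i$ has law $(1-\lambda_i)w+\lambda_ib_i$. She knows $Q$, the distribution of types and her own type, and she reports her posterior $p_i$ for another reviewer's rating. The score sees only the pairs $(X_i,p_i)$. We assume that $\bar a=\E[1-\lambda_i]>0$.

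\begin{definition}[Balanced Score]
Positive weights $\omega_1,\dots,\omega_n$ with sum $1$ are \emph{balancing} if
\[
\sum_i\omega_ie_{X_i}=\sum_i\omega_ip_i\qquad\text{and}\qquad 1/\omega_i=p_if\ \text{ for all $i$, for some column vector $f$.}
\]
Given such weights, put $\tilde\mu=\sum_i\omega_i\varphi(X_i)$ and $\tilde\tau^2=\sum_i\omega_i(\varphi(X_i)-\tilde\mu)\,p_i\varphi$. If balancing weights exist, are unique and give $\tilde\tau^2>0$, set $\Sb=(\hat v\varphi-\tilde\mu)/\tilde\tau$. Otherwise set $\Sb=0$.
\end{definition}

For a complete homogeneous panel with $\det\hU\ne0$, the balancing weights are $\omega_i=\hat q_{X_i}/(n\hat v_{X_i})$, and $\Sb=\Sc$.

\begin{theorem}[Error probability, heterogeneous reviewers]\label{thm:het}
Let $\det U\ne0$, and let $w^A,w^B$ lie in the support of $Q$, with all entries at least $\kappa>0$ and gap $g>0$. There are $c_1,c_2>0$, depending only on $Q$, $\varphi$ and $\kappa$, such that for all type distributions of the two papers,
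\[
\Pr[\Sb(A)\ge\Sb(B)]\le c_1\exp(-c_2n_A\bar a_A^2g^2)+c_1\exp(-c_2n_B\bar a_B^2g^2).
\]
\end{theorem}

Up to the constants, this is the dependence on panel size, retention and gap that $e^{-H}$ has. No bound on the number of types is needed, and no two reviewers need share a type.

\section{Conclusion and Discussion}

For scores and homogeneous noise, we have determined which invertible noises can be calibrated and found an error exponent that cannot be improved on that family. We have also shown that homogeneity is not needed for exponentially small error.

Some questions remain open. Theorem~\ref{thm:opt}(b) concerns scores that work on all of $\Mp$. If the noise is promised to lie in $\Ms$ and $k\ge3$, we have the upper bounds above and the lower bounds of Theorem~\ref{thm:opt}(a) and Proposition~\ref{prop:unan}, but we do not know the exact optimal exponent. The constants in Theorem~\ref{thm:het} are not optimized. Finally, as in~\cite{lk}, predictions are exact Bayesian posteriors. Errors in the predictions would matter most for Theorem~\ref{thm:joint}, whose reconstruction can be ill-conditioned when a pair is barely separating.

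\appendix
\section{Omitted Proofs}\label{app}

Let $Z$ be the space of row vectors whose entries sum to zero. The set $\mathcal V$ of moment matrices is the convex hull of $\{w^\top w:w\in\Delta_\Sigma\}$. Its affine hull consists of the symmetric matrices with total sum $1$, and \emph{interior} refers to this hull. A panel \emph{from $(v,V)$} has independent ratings with law $v$, and its predictions are the normalized rows of $V$.

\begin{lemma}\label{lem:int}
A matrix is interior to $\mathcal V$ if and only if it is the moment matrix of a full-support prior. If $V$ is interior, then so are $M^\top VM$ for every invertible noise $M$, and $(1-\rho)V+\rho e_u^\top e_u$ for every $\rho\in[0,1)$.
\end{lemma}

\begin{proof}
If the moment matrix of a full-support prior were on the boundary, a supporting hyperplane would give a nonzero quadratic form that is nonnegative on $\Delta_\Sigma$ and has mean zero. Such a form vanishes on $\Delta_\Sigma$, hence identically, a contradiction. Conversely, an interior point is a proper mixture of a point of $\mathcal V$ and the moment matrix of the uniform prior. The map $V\mapsto M^\top VM$ is an affine bijection of the hull that sends $\mathcal V$ into $\mathcal V$, so it preserves being interior. The last claim follows from convexity.
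\end{proof}

\subsection{Proof of Theorem~\ref{thm:family}}

(a) Under $Q$, the variable $wM\varphi=a\,w\varphi+c$ has mean $\mu(\hU)$ and variance $\tau(\hU)^2$. So $\mu(\hU)=a\,q\varphi+c$ and $\tau(\hU)=a\sigma$, and the claim follows.

(b) Since $M$ is invertible and $M\one=\one$, the vector $M\varphi$ is not constant. So $d\mapsto d\varphi$ and $d\mapsto dM\varphi$ are nonzero functionals on $Z$. The second is not a positive multiple of the first, because $M\notin\Mp$. Hence some $d\in Z$ has $d\varphi>0>dM\varphi$.

Take a full-support prior $Q$ and positive states $w^A$ and $w^B=w^A+\varepsilon d$, with $\varepsilon>0$ small. By Lemma~\ref{lem:int}, some full-support prior $Q'$ has moment matrix $M^\top UM$. The instances $(Q,w^A,w^B,M,M)$ and $(Q',w^AM,w^BM,\Id,\Id)$ generate identically distributed panels, and their correct rankings are opposite. The states $w^AM$ and $w^BM$ are positive because $M$ has no zero column. \qed

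\subsection{Proof of Theorem~\ref{thm:upper}}

\begin{lemma}[Csisz\'ar~\cite{csiszar}]\label{lem:convex}
For every closed convex set $\Gamma\subseteq\Delta_\Sigma^2$,
\[
\Pr[(\hat v^A,\hat v^B)\in\Gamma]\le\exp\Big(-\min_{(v,v')\in\Gamma}\big[n_A\KL(v\|\hw^A)+n_B\KL(v'\|\hw^B)\big]\Big).
\]
\end{lemma}

\begin{proof}
We may assume that the event has positive probability. Let $\nu$ be the law of all ratings conditioned on it. Minus the logarithm of the probability is the divergence of $\nu$ from the product law, which is at least the sum of the divergences of the marginals. By convexity, this sum is at least $n_A\KL(v\|\hw^A)+n_B\KL(v'\|\hw^B)$ for $(v,v')=\E_\nu(\hat v^A,\hat v^B)$, and this pair lies in $\Gamma$.
\end{proof}

Suppose that $\Sc(A)\ge\Sc(B)$. Then at least one of the following holds:
\begin{itemize}
\item both panels are complete and $z(\hat v^A,\hU^A)\ge z(\hat v^B,\hU^B)$;
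\item panel $A$ misses a rating $u$ with $\varphi(u)\le\hat v^A\varphi$;
\item panel $B$ misses a rating $u$ with $\varphi(u)\ge\hat v^B\varphi$.
\end{itemize}
Indeed, if the last two fail, then $A$ is complete or scores $-\infty$, and $B$ is complete or scores $+\infty$. The inequality then forces both to be complete. Lemma~\ref{lem:convex} and a union bound give \eqref{eq:main}.

By Theorem~\ref{thm:family}(a), the constraint defining $E_0$ is
\begin{equation}\label{eq:constraint}
\frac{(v-\hw^A)\varphi}{a_A}+\frac{(\hw^B-v')\varphi}{a_B}\ge g .
\end{equation}
Pinsker's inequality gives $|(v-\hw)\varphi|\le R\sqrt{\KL(v\|\hw)/2}$. With Cauchy--Schwarz, \eqref{eq:constraint} implies
\[
g^2\le\frac{R^2}2\big[n_A\KL(v\|\hw^A)+n_B\KL(v'\|\hw^B)\big]\Big(\frac1{n_Aa_A^2}+\frac1{n_Ba_B^2}\Big),
\]
so $E_0\ge H$. If $v_u=0$, then $\KL(v\|\hw)\ge-\log(1-\hw_u)$ by Jensen's inequality. The constraint defining $J^A_u$ is infeasible for the highest rating, and that defining $J^B_u$ is infeasible for the lowest.

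Finally, let $k=2$ and $\varphi(0)<\varphi(1)$. The pair $(e_1,\hw^B)$ satisfies \eqref{eq:constraint}, since
\[
(e_1-\hw^A)\varphi\ge(e_1-w^A)M^A\varphi=a_A(e_1-w^A)\varphi\ge a_Ag .
\]
Hence $E_0\le n_A\KL(e_1\|\hw^A)=n_AJ^A_0$. Symmetrically, $E_0\le n_BJ^B_1$. \qed

\subsection{Proof of Theorem~\ref{thm:opt} and Corollary~\ref{cor}}

Fix a score $S$. Write $(v,V)\prec(v',V')$ if, for all positive integers $n,n'$, a panel of size $mn$ from $(v,V)$ scores strictly below an independent panel of size $mn'$ from $(v',V')$ with probability tending to $1$ as $m\to\infty$. This relation is transitive, by a union bound over three independent panels.

Since $\err_S\ge\frac12\Pr[S(A)\ge S(B)]$, consistency on an instance gives $(\hw^A,\hU^A)\prec(\hw^B,\hU^B)$. Applying this to noise-free instances and using Lemma~\ref{lem:int}, we get
\begin{equation}\label{eq:same}
(v,V)\prec(v',V)\qquad\text{if $V$ is interior, $v,v'$ are positive, and $v\varphi<v'\varphi$.}
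\end{equation}

\begin{lemma}[Change of measure]\label{lem:com}
Let $\theta$ be regular and $v,v'\in\Delta_\Sigma$. Draw panels of sizes $mn_A$ and $mn_B$ from $(v,\hU^A)$ and $(v',\hU^B)$. If the probability that the first scores at least as high as the second does not tend to $0$, then $e_S\le n_A\KL(v\|\hw^A)+n_B\KL(v'\|\hw^B)$ at $(\theta,n_A,n_B)$.
\end{lemma}

\begin{proof}
Let $\Lambda$ be the claimed bound, $\mathcal E_m$ the event in question, and $\Pr'$ the law of the new panels. Under both $\Pr'$ and $\Pr_\theta$, predictions are the same function of ratings. By the law of large numbers, the log-likelihood ratio of $\Pr'$ to $\Pr_\theta$ is at most $m(\Lambda+\varepsilon)$ with $\Pr'$-probability $1-o(1)$. Therefore $\Pr_\theta[\mathcal E_m]\ge e^{-m(\Lambda+\varepsilon)}(\Pr'[\mathcal E_m]-o(1))$. Pass to a subsequence on which $\Pr'[\mathcal E_m]$ is bounded below, and let $\varepsilon\to0$.
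\end{proof}

\paragraph{Proof of (a)} The constraint defining $E_0$ holds strictly for positive $v$ near the highest rating and positive $v'$ near the lowest. Mixing a minimizer with such a pair gives positive $v,v'$ with $z(v,\hU^A)>z(v',\hU^B)$ and objective value at most $E_0+\varepsilon$. We may assume $v\varphi\ge\hw^A\varphi$, since otherwise we can replace $v$ by $\hw^A$. Likewise we may assume $v'\varphi\le\hw^B\varphi$.

The set $\{z(w,U):w\text{ positive}\}$ is an open interval containing $z(\hw^A,\hU^A)$ and $z(\hw^B,\hU^B)$. By the two assumptions just made, it meets the open interval from $z(v',\hU^B)$ to $z(v,\hU^A)$. So there are positive states $w_1,w_2$ with
\[
z(v',\hU^B)<z(w_1,U)<z(w_2,U)<z(v,\hU^A).
\]
Theorem~\ref{thm:family}(a), \eqref{eq:same}, and consistency on $(Q,w_1,w_2,M^B,M^A)$ give
\[
(v',\hU^B)\prec(w_1M^B,\hU^B)\prec(w_2M^A,\hU^A)\prec(v,\hU^A).
\]
Only the noises $\Id,M^A,M^B$ were used. Lemma~\ref{lem:com} now gives $e_S\le E_0+\varepsilon$. \qed

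\medskip
For (b) we need to compare panels that come from different priors.

\begin{lemma}[Comparison across priors]\label{lem:chain}
Let $S$ be consistent on all regular instances. If $v,v'$ are positive, $V,V'$ are interior, and $z(v,V)<z(v',V')$, then $(v,V)\prec(v',V')$.
\end{lemma}

\begin{proof}
We map both priors to a common moment matrix. Let $r$ be the uniform distribution on $\Sigma$. Fix a basis $d_1,\dots,d_{k-1}$ of $Z$ with $d_1\varphi=1$ and $d_j\varphi=0$ for $j\ge2$.

Take a full-support prior with moment matrix $V$. Its covariance is positive definite modulo constant vectors. By Gram--Schmidt, there are columns $f_1=(\varphi-\mu(V)\one)/\tau(V),f_2,\dots,f_{k-1}$ such that the variables $wf_j$ are centered and orthonormal under this prior. For small $\eta>0$, the matrix
\[
M=\one r+\eta\sum_jf_jd_j
\]
is stochastic. It is invertible, because $\{\one,f_j\}$ and $\{r,d_j\}$ are bases. It lies in $\Mp$, because $M\varphi=(r\varphi)\one+\eta f_1$. Moreover
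\[
M^\top VM=W:=r^\top r+\eta^2\sum_jd_j^\top d_j ,
\]
which does not depend on $V$. With the same small $\eta$, construct $M'$ from $V'$, so that $M'^\top V'M'=W$. By Lemma~\ref{lem:int}, $W$ is interior.

Perturbing $v$ and $v'$, choose positive $w,w'$ with $z(v,V)<z(w,V)<z(w',V')<z(v',V')$. Then
\[
(v,V)\prec(wM,W)\prec(w'M',W)\prec(v',V').
\]
The first step is consistency on an instance with moment matrix $V$ and noises $(\Id,M)$. The last is consistency on an instance with moment matrix $V'$ and noises $(M',\Id)$. The middle step is \eqref{eq:same} together with Theorem~\ref{thm:family}(a).
\end{proof}

\paragraph{Proof of (b)} Suppose that $e_S>E$ at $(\theta,n_A,n_B)$. By (a), $E<E_0$. Replacing $(\varphi,S)$ by $(-\varphi,-S)$ and swapping the papers if necessary, we may assume that $E=n_AJ^A_u$ for some $u$. This value is finite, so $u$ is not the highest rating. Perturbing a minimizer, we find $v$ with
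\[
v_u=0,\qquad v_s>0\ \ (s\ne u),\qquad v\varphi>\varphi(u),\qquad n_A\KL(v\|\hw^A)<e_S .
\]
Let $Y_m$ be the score of a panel of size $mn_A$ from $(v,\hU^A)$. By Lemma~\ref{lem:com} with $v'=\hw^B$, with probability tending to $1$, $Y_m$ is strictly below the score of an independent panel of size $mn_B$ from $(\hw^B,\hU^B)$.

We now give a second explanation of the same panel. The matrix $V=(1-\rho)\hU^A+\rho e_u^\top e_u$ is interior for $\rho\in[0,1)$. Its normalized rows other than row $u$ are those of $\hU^A$. Since $v_u=0$, the variable $Y_m$ is also distributed as the score of a panel from $(v,V)$.

As $\rho\to1$, we have $\mu(V)\to\varphi(u)$ and $\tau(V)\to0$, so $z(v,V)\to+\infty$. Fix $\rho$ and a positive $w^0$ with
\[
z(\hw^B,\hU^B)<z(w^0,V)<z(v,V).
\]
Lemma~\ref{lem:chain} gives $(\hw^B,\hU^B)\prec(w^0,V)$. Hence, with probability tending to $1$, $Y_m$ is strictly below the score of an independent panel of size $mn_A$ from $(w^0,V)$.

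For small $\xi>0$ put $v^\xi=(1-\xi)v+\xi e_u$. Let $\theta_\xi$ be a noise-free regular instance with moment matrix $V$, worse state $w^0$ and better state $v^\xi$, and use sizes $(n_A,n_A)$. Lemma~\ref{lem:com}, applied to the pair $(w^0,v)$, shows that on $\theta_\xi$
\[
e_S\le n_A\KL(v\|v^\xi)=-n_A\log(1-\xi),
\]
which tends to $0$ with $\xi$.

On the other hand, $E$ stays bounded away from $0$ on $\theta_\xi$. The gap tends to $(v-w^0)\varphi>0$, and $E_0\ge H$. Next, $J^A_s\ge-\log(1-w^0_s)$ for all $s$, and $J^B_s\ge-\log(1-v^\xi_s)$ for $s\ne u$. Finally, $J^B_u\ge2(v^\xi\varphi-\varphi(u))^2/R^2$ by Pinsker's inequality. Taking $\xi$ small proves (b). \qed

\paragraph{Proof of Corollary~\ref{cor}} A score with $e_S\ge E>0$ everywhere is consistent, so (b) with $\varepsilon=1/2$ rules out $e_S>E$. For $k=2$, the proof of Theorem~\ref{thm:upper} shows that $E=E_0$, and (a) applies. \qed

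\subsection{Proof of Theorem~\ref{thm:joint}}

Put $\alpha=a_A^2$ and $\beta=a_B^2$. For noises in $\Ms$, the noisy covariance matrices are $\alpha C$ and $\beta C$, so
\begin{equation}\label{eq:rows}
\hP^A_s=x+\alpha C_s/x_s,\qquad \hP^B_s=y+\beta C_s/y_s .
\end{equation}
The sign of $z(\hat v^A,\hU^A)-z(\hat v^B,\hU^B)$ depends only on $\hat v^A,\hat v^B,x,y$ and $\alpha/\beta$. Consider all priors with $\det U\ne0$ and all noises in $\Ms$ that reproduce the reported predictions. If they agree on $(x,y,\alpha/\beta)$, the rule ranks by this sign. Otherwise it tosses a coin. By Lemma~\ref{lem:convex}, it suffices to show that they agree in cases (i) and (ii).

\emph{Case (i).} Say that $A$ is complete. Then $x$ and $G=\alpha C$ are determined. Let $s\ne t$ occur in $B$, and put $h_s=\beta/(\alpha y_s)$ and $h_t=\beta/(\alpha y_t)$. By \eqref{eq:rows},
\[
\hP^B_s-\hP^B_t=h_sG_s-h_tG_t .
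\]
Up to scaling, the only linear relation among the rows of $G$ is that they sum to zero. As $k\ge3$, the rows $G_s$ and $G_t$ are independent. This determines $h_s$, then $y=\hP^B_s-h_sG_s$, and then $\beta/\alpha=h_sy_s$.

\emph{Case (ii).} Let $T=\{s,t\}$ be separating and occur in both panels. Use primes for any other explanation of the predictions. Symmetry of the moment matrix gives $x'_s\hP^A_{st}=x'_t\hP^A_{ts}$, and these predictions are positive. So $x'_T=rx_T$ for some $r>0$, and the rows of $\hU'^A$ indexed by $T$ are $r$ times those of $\hU^A$. The same holds for $B$ with some $\ell>0$. Thus
\[
\alpha'C'_{TT}=r\alpha C_{TT}+r(1-r)\,x_T^\top x_T,\qquad
\beta'C'_{TT}=\ell\beta C_{TT}+\ell(1-\ell)\,y_T^\top y_T .
\]
Eliminate $C'_{TT}$. Linear independence forces $r=\ell=1$ and $\alpha'/\beta'=\alpha/\beta$.

For $j\in T$, \eqref{eq:rows} gives $\hP^A_j-x=\gamma_j(\hP^B_j-y)$ with $\gamma_j=\alpha y_j/(\beta x_j)$. The primed explanation satisfies this equation with the same $\gamma_j$. Hence $x'-x=\gamma_s(y'-y)=\gamma_t(y'-y)$. Since $x_T$ and $y_T$ are not parallel, $\gamma_s\ne\gamma_t$. So $y'=y$ and $x'=x$.

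If (i) fails, then both panels are incomplete or one is unanimous. Independence of the panels and union bounds give \eqref{eq:joint}.

For the last claim, fix $T$. It fails to be separating exactly when a $3\times3$ determinant vanishes, and this determinant is a polynomial in the noise parameters. We have $C_{TT}\ne0$, since $C$ is positive definite modulo constants. As $k\ge3$, the vectors $x_T$ and $y_T$ range independently over a set with nonempty interior in $\mathbb R^2$. The matrices $x_T^\top x_T$ over such a set span all symmetric $2\times2$ matrices, so two of them extend $C_{TT}$ to a basis. The polynomial is therefore nonzero, and its zero set is null. \qed

\subsection{Proof of Proposition~\ref{prop:unan}}

Take a full-support prior with $q\varphi\ne\varphi(s)$. Give both papers noise level $1/2$, with biases $b_A=e_s$ and $b_B=q$. Both noisy covariance matrices equal $G=C/4$, and the noisy means are $x=(q+e_s)/2$ and $q$. A reviewer of $A$ with rating $s$ predicts $p=x+h_0G_s$, where $h_0=1/x_s$.

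We deform this model without changing $p$ or $\hU^B$. For $h$ near $h_0$, let
\[
x(h)=p-hG_s,\qquad\alpha(h)=h\,x(h)_s,\qquad q(h)=2x(h)-e_s,\qquad C(h)=4\alpha(h)G .
\]
At $h_0$ these are $x,1,q,C$. By Lemma~\ref{lem:int}, some full-support prior has mean $q(h)$ and covariance $C(h)$.

Keep the noise of $A$. Its noisy mean is now $x(h)$ and its noisy covariance is $\alpha(h)G$, so the prediction after rating $s$ is still $p$. Give $B$ the retention $a(h)=1/(2\sqrt{\alpha(h)})$ and the bias defined by $(1-a(h))b_B=q-a(h)q(h)$. This vector is positive near $h_0$, and $a(h)\ge1/3$ there. The noisy mean and covariance of $B$ are still $q$ and $G$.

The noise of $A$ fixes the state $e_s$, whose standardized quality is
\[
\zeta(h)=\frac{\varphi(s)-p\varphi+hG_s\varphi}{\sqrt{h(p_s-hG_{ss})}\,\sqrt{\varphi^\top G\varphi}} .
\]
We have $\zeta(h_0)=(\varphi(s)-q\varphi)/\sigma\ne0$. If $\zeta$ were constant near $h_0$, the square of a polynomial of degree at most one would be a nonzero multiple of $h(p_s-hG_{ss})$. That is impossible, because the latter has two distinct roots. So there are $h_1$ arbitrarily close to $h_0$ with $\zeta(h_1)\ne\zeta(h_0)$.

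As $s$ is not extreme, some positive state $w^\circ$ has quality $\varphi(s)$. Its noisy version $(w^\circ+q)/2$ has $z$-value $\zeta(h_0)$ with respect to $\hU^B$. For $h_1$ close enough to $h_0$, choose $\hw^B$ near $(w^\circ+q)/2$ with $z(\hw^B,\hU^B)$ strictly between $\zeta(h_0)$ and $\zeta(h_1)$. In both models $h\in\{h_0,h_1\}$, this $\hw^B$ is the image of the positive state $q(h)+(\hw^B-q)/a(h)$.

Let $w^A=(1-2\varepsilon)e_s+2\varepsilon e_t$ for some $t\ne s$, so that $\hw^A_s=1-\varepsilon$ in both models. At $\varepsilon=0$ the two models have opposite correct rankings. By continuity this persists for small $\varepsilon$, with gaps bounded below. In each model, panel $A$ is unanimous at $s$ with probability $(1-\varepsilon)^{n_A}$. Given this event, the data have the same law in both models, so the conditional errors sum to $1$. \qed

\subsection{Proof of Theorem~\ref{thm:het}}

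Fix one paper with state $w$. Constants, including those in $O(\cdot)$, depend only on $Q,\varphi,\kappa$, and $\|\cdot\|$ is the $\ell_1$ norm. A positive state lies in the support of $Q$, so $q_*=\min_sq_s$ and $\chi=\min_{s,t}U_{st}/q_s$ are positive.

\paragraph{Step 1: predictions and likelihood ratios} Put $a_i=1-\lambda_i$, $\bar b=\E[\lambda_ib_i]$, $\bar q=\bar aq+\bar b$ and $\delta=w-q$. For a reviewer with $X_i=s$, let
\[
\gamma_i=\frac{a_i}{a_iq_s+\lambda_ib_{i,s}}\in[0,1/q_s].
\]
By Bayes' rule, her posterior mean of the state is $m_i=q+\gamma_iC_s$. This is a convex combination of $q$ and $U_s/q_s$, so all its entries are at least $\chi$. Her prediction is
\begin{equation}\label{eq:pred}
p_i=\bar am_i+\bar b=\bar q+\bar a\gamma_iC_{X_i}.
\end{equation}
Define $L_i(d)=1+\gamma_id_{X_i}$ for $d\in Z$. Let $\E_0$ denote expectation when ratings are generated from $q$ in place of $w$. The likelihood ratio of (type, rating) under $w$ against $q$ is $L_i(\delta)$. It is a convex combination of $1$ and $w_s/q_s$, so it lies in $[\kappa,1/q_*]$. Consequently, for every $s$,
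\begin{equation}\label{eq:means}
\E\Big[\frac{\gamma_i\one\{X_i=s\}}{L_i(\delta)}\Big]=\E_0[\gamma_i\one\{X_i=s\}]=\bar a,\qquad
\E\Big[\frac{e_{X_i}-p_i}{L_i(\delta)}\Big]=\bar q-\Big(\bar q+\bar a^2\sum_tC_t\Big)=0 .
\end{equation}
For $d\in Z$ with all $L_i(d)>0$, let
\[
F(d)=\frac1n\sum_i\frac{e_{X_i}-p_i}{L_i(d)}\in Z .
\]
For $0<\eta\le1/2$, let $\mathcal G$ be the event that
\[
\|F(\delta)\|\le\bar a\eta,\qquad
\Big|\frac1n\sum_{i:X_i=s}\frac{\gamma_i}{L_i(\delta)}-\bar a\Big|\le\bar a\eta\ \text{ for all }s,\qquad
|\hat v\varphi-(\bar aw+\bar b)\varphi|\le\bar a\eta .
\]
All the summands are bounded by constants. By \eqref{eq:means} and Hoeffding's inequality, $\mathcal G$ fails with probability at most $c_1\exp(-c_3n\bar a^2\eta^2)$. From now on we work on $\mathcal G$. In particular, every rating is given by some reviewer with $\gamma_i>0$.

\paragraph{Step 2: balancing weights correspond to zeros of $F$} By \eqref{eq:pred}, $p_if=\bar qf+\bar a\gamma_i(Cf)_{X_i}$. The entries of $Cf$ sum to zero and every rating occurs, so $(Cf)_{X_i}\le0$ for some $i$. If all $p_if$ are positive, then $\bar qf>0$, and $p_if$ is proportional to $L_i(d)$ with $d=\bar a(Cf)^\top/(\bar qf)\in Z$. Conversely, every $d\in Z$ arises in this way: $C$ has rank $k-1$, and adding a constant to $f$ adjusts $\bar qf$ without changing $Cf$. So the balancing weights are exactly the normalized vectors $(1/L_i(d))_i$ with all $L_i(d)>0$ and $F(d)=0$.

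\paragraph{Step 3: uniqueness} For $d,d'$ in the domain of $F$, let $D$ be the diagonal matrix with
\[
D_{ss}=\frac1n\sum_{i:X_i=s}\frac{\gamma_i}{L_i(d)L_i(d')}>0 .
\]
Let $K$ be the stochastic matrix whose row $s$ is the average of the $p_i$ with $X_i=s$, weighted by the summands of $D_{ss}$. Subtracting term by term gives the exact identity
\begin{equation}\label{eq:diff}
F(d)-F(d')=(d'-d)\,D\,(\Id-K).
\end{equation}
We claim that for every $\epsilon\in Z$,
\begin{equation}\label{eq:inv}
\|\epsilon\|\le\frac{1+D_{\max}/D_{\min}}{k\chi D_{\min}}\,\|\epsilon D(\Id-K)\|,
\end{equation}
where $D_{\max}$ and $D_{\min}$ are the largest and smallest diagonal entries.

By \eqref{eq:pred}, $K=\bar aK_0+\one\bar b$, where $K_0$ is stochastic with entries at least $\chi$. So $\|\psi K\|\le(1-k\chi)\|\psi\|$ for $\psi\in Z$. Let $\pi$ be a stationary distribution of $K$, and write $\epsilon D=\psi+c\pi$ with $\psi\in Z$. Then
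\[
\|\epsilon D(\Id-K)\|=\|\psi(\Id-K)\|\ge k\chi\|\psi\| .
\]
Also $0=\epsilon\one=\psi D^{-1}\one+c\,\pi D^{-1}\one$, which gives $|c|\le\|\psi\|D_{\max}/D_{\min}$. Since $\|\epsilon\|\le(\|\psi\|+|c|)/D_{\min}$, the claim follows.

Thus $\epsilon\mapsto\epsilon D(\Id-K)$ is a bijection of $Z$. By \eqref{eq:diff}, $F$ has at most one zero.

\paragraph{Step 4: existence} Suppose that $d\in Z$ and $\|d-\delta\|\le\kappa q_*/2$. Then $\kappa/2\le L_i(d)\le2/q_*$. For the pair $(\delta,d)$, the event $\mathcal G$ gives $\bar aq_*/4\le D_{ss}\le3\bar a/\kappa$. Let $\epsilon(d)\in Z$ be the solution of $\epsilon D(\Id-K)=F(\delta)$. It is continuous in $d$, and \eqref{eq:inv} gives $\|\epsilon(d)\|\le c_4\eta$.

Assume that $c_4\eta\le\kappa q_*/2$. Then $d\mapsto\delta+\epsilon(d)$ maps the ball of radius $c_4\eta$ around $\delta$ in $Z$ into itself. By Brouwer's theorem it has a fixed point $\tilde d$, and \eqref{eq:diff} gives $F(\tilde d)=0$. So balancing weights exist and are unique.

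\paragraph{Step 5: the value of the score} We have $L_i(\tilde d)/L_i(\delta)=1+O(\eta)$. On $\mathcal G$ this gives $\frac1n\sum_{i:X_i=s}\gamma_i/L_i(\tilde d)=\bar a(1+O(\eta))$ for every $s$. Using $\tilde d\in Z$, the normalizing constant of the weights satisfies
\[
\frac1n\sum_i\frac1{L_i(\tilde d)}=1-\sum_s\tilde d_s\cdot\frac1n\sum_{i:X_i=s}\frac{\gamma_i}{L_i(\tilde d)}=1+O(\eta).
\]
Hence $\Gamma_s:=\sum_{i:X_i=s}\omega_i\gamma_i=\bar a(1+O(\eta))$. Now use balance, \eqref{eq:pred}, and $\sum_s(C\varphi)_s=0$:
\begin{align*}
\tilde\mu&=\sum_i\omega_ip_i\varphi=\bar q\varphi+\bar a\sum_s\Gamma_s(C\varphi)_s=\bar q\varphi+O(\bar a^2\eta),\\
\tilde\tau^2&=\sum_i\omega_i(\varphi(X_i)-\tilde\mu)(p_i-\bar q)\varphi=\bar a\sum_s\Gamma_s(\varphi(s)-\tilde\mu)(C\varphi)_s=\bar a^2\big(\sigma^2+O(\eta)\big).
\end{align*}
Also $\hat v\varphi=\bar q\varphi+\bar a\,\delta\varphi+O(\bar a\eta)$ on $\mathcal G$. So, for $\eta$ below a constant, $\tilde\tau^2>0$ and
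\[
\Sb=\frac{w\varphi-q\varphi}{\sigma}+O(\eta).
\]
Finally take $\eta=c_5g$. Since $g\le R$, a small enough constant $c_5$ meets all the smallness conditions above and makes the last error term less than $g/(2\sigma)$. If $\mathcal G$ holds for both papers, then $\Sb(A)<\Sb(B)$. A union bound completes the proof. \qed

\end{document}
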